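\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\C}{\mathcal C_H}
\newcommand{\rr}{\mathfrak r}

\begin{document}

\title{A short approach to fundamental domains of cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappa, Platzeck and Reiten attached to a finite dimensional hereditary algebra $H$ a tilted algebra $\Gamma$ whose module category contains a fundamental domain for the cluster category of $H$. They showed that the cluster-tilting objects correspond to the tilting $\Gamma$-modules, and that the quiver of every cluster-tilted algebra can be read off in $\mod\Gamma$. We give a short proof of these results. It is based on the functor which deletes the projective-injective summands from a complex of projective $\Gamma$-modules.
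\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a basic finite dimensional hereditary algebra over an algebraically closed field $k$. Its cluster category $\C$, defined in \cite{BMRRT}, is the orbit category of $\Db(H)$ under $F=\tau^{-1}[1]$. The objects of $\C$ are represented in the fundamental domain $\mathcal D$, which consists of the direct sums of $H$-modules and shifted projective modules $P[1]$. Tilting $H$-modules give cluster-tilting objects, but not those having a summand $P[1]$. It is therefore natural to look for a larger algebra whose tilting modules account for all of them.

Assem, Br\"ustle, Schiffler and Todorov \cite{ABST,ABST2} showed that the duplicated algebra of $H$ has this property. Cappa, Platzeck and Reiten \cite{CPR} replaced it by a smaller triangular matrix algebra $\Gamma$. Let $E$ be the sum of the indecomposable projective-injective $\Gamma$-modules. The main result of \cite{CPR} has three parts. First, $\Gamma$ is tilted, and its modules of projective dimension at most one are closed under predecessors and form, apart from $E$, a copy of $\mathcal D$. Second, $T\mapsto T\oplus E$ is a bijection from basic cluster-tilting objects to basic tilting $\Gamma$-modules. Third, the quiver of $\End_{\C}(T)$ is obtained from that of $\End_\Gamma(T)$, taken modulo $E$, by adding a reversed arrow for each minimal relation in $\add(T\oplus E)$ between summands of $T$. These are Proposition 3.5, Theorem 3.10 and Theorem 4.8 of \cite{CPR}.

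The proof in \cite{CPR} passes through the duplicated and repetitive algebras of $H$, and deduces the bijection from that of \cite{ABST}. For the quiver, it constructs a second hereditary algebra, compares almost split sequences over that algebra and over $\Gamma$, and then applies the theorem of Assem, Br\"ustle and Schiffler \cite{ABS}, which treats the case where $T$ is a module. A later route to the bijection goes through support $\tau$-tilting modules. It combines \cite[Theorem 4.5]{IZ}, which rests on the reduction theorem of \cite{J}, with \cite[Theorem 4.1]{AIR}.

We prove all three parts directly, using no auxiliary hereditary, duplicated or repetitive algebra and none of the theorems just mentioned. Deleting the summands in $\add E$ from a complex of projective $\Gamma$-modules gives a functor $\Phi\colon\Db(\Gamma)\to\Db(H)$. What is deleted is a complex of injectives, so one long exact sequence shows that $\Phi$ preserves $\Ext^1$, and preserves $\Hom$ modulo $E$. The first two parts follow from this. For the third, we observe that the simple $\End_\Gamma(T\oplus E)$-modules belonging to $T$ are objects of $\Db(H)$. Serre duality between two of them turns new arrows into relations. Besides the basic description of $\C$, we use only classical facts from the representation theory of algebras, which are stated where they are needed.

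Several ingredients come from earlier work. The functor $\Phi$ is the derived form of the tensor functor used by Iyama and Zhang \cite{IZ}, and the triangle defining it is the usual one attached to a stratifying ideal \cite{CPS}. Passing to two-term complexes by factoring out projective-injective objects is a theme of the theory of $0$-Auslander categories \cite{GNP,FGPPP,Ch}. Counting new arrows by the top of a bimodule, and relations by $\Ext^2$, follows \cite{ABS}. The comparison of cluster quivers with extensions between the simple objects of a heart appears in \cite{KQ}. Our contribution is the shorter argument, in particular the proofs of Propositions \ref{key} and \ref{top}.

The paper is arranged as follows. Section 2 collects what we need on $\C$. In Section 3 we construct $\Phi$, identify the fundamental domain and prove the bijection. Section 4 deals with the quiver.

\section{Cluster categories}

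We begin by fixing notation. Modules are finitely generated, and are left modules unless stated otherwise. Multiplication in an endomorphism ring is composition, $D=\Hom_k(-,k)$, and $\Hom$ without a subscript is taken in a derived category.

We recall some facts from \cite[Chapter I]{H}. Each indecomposable object of $\Db(H)$ has the form $N[t]$ with $N$ an indecomposable module, and we call $t$ its \emph{level}. The derived Nakayama functor $\nu=\tau[1]$ satisfies Serre duality,
\[
\Hom(X,Y)\cong D\Hom(Y,\nu X),
\]
and $\nu F\cong[2]$. For $P$ projective, $\nu P$ is an injective module and $\tau^{-1}\nu P=P[1]$. On indecomposable objects which are not shifts of injective modules, $\tau^{-1}$ preserves the level.

Since $H$ is hereditary, $\mathcal D$ consists of the objects isomorphic to complexes of projective modules in degrees $-1$ and $0$. The category $\C$ has the same objects as $\Db(H)$, with $\Hom_{\C}(X,Y)=\bigoplus_{r\in\mathbb Z}\Hom(X,F^rY)$. It is Krull--Schmidt, and the indecomposable objects of $\mathcal D$ represent its indecomposable objects, each exactly once up to isomorphism \cite[Section 1]{BMRRT}. An object $T$ is \emph{rigid} if $\Ext^1_{\C}(T,T)=0$. It is \emph{cluster-tilting} if, in addition, every $X$ with $T\oplus X$ rigid lies in $\add T$.

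The next lemma is well known from \cite{BMRRT}.

\begin{lem}\label{orbit}
Let $X,Y\in\mathcal D$.

{\rm(a)} $\Hom(X,F^rY[m])=0$ if $r\geq1$ and $r+m\geq2$, and also if $r\leq-1$ and $r+m\leq-1$.

{\rm(b)} $\Hom_{\C}(X,Y)=\Hom(X,Y)\oplus\Hom(X,FY)$.

{\rm(c)} $\Ext^1_{\C}(X,Y)\cong\Hom(X,Y[1])\oplus D\Hom(Y,X[1])$.
\end{lem}

\begin{proof}
The object $X$ has nonzero maps only to indecomposable objects of level $0$ or $1$. The summands of $Y$ have level at least $0$, and those of $\tau Y$ have level at most $0$. So the summands of $F^rY[m]=\tau^{-r}Y[r+m]$ have level at least $r+m$ if $r\geq1$, and at most $r+m$ if $r\leq-1$. This gives (a), and (b) is the case $m=0$. For $m=1$ only $r=0$ and $r=-1$ remain, and $\Hom(X,F^{-1}Y[1])=\Hom(X[1],\nu Y)\cong D\Hom(Y,X[1])$.
\end{proof}

\section{Tilting modules over $\Gamma$}

We now recall the algebra $\Gamma$ of \cite{CPR} and compare its modules with the objects of $\Db(H)$.

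Let $\Delta$ be the sum of the nonisomorphic simple projective $H$-modules, and let $J=\nu\Delta$ be its injective envelope. The algebra $K=\End_H(\Delta)^{op}\cong\End_H(J)^{op}$ is a product of copies of $k$, and
\[
\Gamma=\begin{pmatrix}K&0\\ J&H\end{pmatrix}.
\]
A $\Gamma$-module is a triple $(V,N,f)$ with $V\in\mod K$, $N\in\mod H$ and $f\colon J\otimes_KV\to N$. We identify the $H$-modules with the triples $(0,N,0)$, and put $E=(K,J,1)$. Then ${}_\Gamma\Gamma=E\oplus H$ and $\rad E=J$.

\begin{lem}\label{E}
{\rm(a)} A $\Gamma$-module $X$ is an $H$-module if and only if $\Hom_\Gamma(E,X)=0$.

{\rm(b)} $\Gamma$ has global dimension at most $2$.

{\rm(c)} $E$ is injective, and each projective $H$-module embeds in a module in $\add E$.

{\rm(d)} A nonisomorphism from an indecomposable module to an indecomposable summand of $E$ factors through an $H$-module.
\end{lem}

\begin{proof}
We have $\Hom_\Gamma(E,(V,N,f))=V$, which gives (a). Part (b) holds because $\rad\Gamma=J\oplus\rad H$ is an $H$-module, and so has projective dimension at most one.

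A map $(V,N,f)\to E$ is a pair of maps $v\colon V\to K$ and $g\colon N\to J$ with $gf=1\otimes v$. Since $\Hom_H(J\otimes_KV,J)\cong\Hom_K(V,K)$, each $g$ belongs to exactly one such pair. Thus $\Hom_\Gamma((V,N,f),E)\cong\Hom_H(N,J)$, and $E$ is injective. The socle of a projective $H$-module $P$ is projective, so it lies in $\add\Delta$. Hence $P$ embeds in a sum of copies of $J\subset E$. This proves (c).

A map as in (d) is not surjective, since otherwise it would split. Its image therefore lies in $\rad E=J$.
\end{proof}

By (a) and (c), the projective-injective $\Gamma$-modules are those in $\add E$. The module $E$ is the injective envelope $I_0^\Gamma(\Delta)$ appearing in \cite{CPR}.

By (b), we may identify $\Db(\Gamma)$ with the homotopy category of bounded complexes of projective $\Gamma$-modules. Then $\Db(H)$ is the full subcategory of complexes with terms in $\add H$. Each term of a complex $X$ is the sum of a module in $\add E$ and a module in $\add H$. As $\Hom_\Gamma(E,H)=0$, the first summands form a subcomplex $X'$. Put $\Phi X=X/X'=H\otimes_\Gamma X$. This defines a triangle functor $\Phi\colon\Db(\Gamma)\to\Db(H)$, which kills $E$ and is the identity on $\Db(H)$. There is a natural triangle
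\begin{equation}\label{tri}
X'\longrightarrow X\longrightarrow\Phi X\longrightarrow X'[1].
\end{equation}

\begin{lem}\label{adj}
Let $X\in\Db(\Gamma)$.

{\rm(a)} The map $\Hom(\Phi X,Z)\to\Hom(X,Z)$ is bijective for all $Z\in\Db(H)$.

{\rm(b)} If $\Hom(E,X[m])=0$ for all $m$, then $X\cong\Phi X$.
\end{lem}

\begin{proof}
There are no nonzero maps from a complex in $\add E$ to a complex in $\add H$, so (a) follows from \eqref{tri}. In (b), the same triangle gives $\Hom(E,X'[m])=0$ for all $m$. Since $X'$ is a bounded complex in $\add E$, we get $\Hom(X',X')=0$, that is, $X'\cong0$.
\end{proof}

We write $\underline{\Hom}_\Gamma(X,Y)$ for $\Hom_\Gamma(X,Y)$ modulo the maps which factor through $\add E$. The rest of this section depends on the following computation.

\begin{prop}\label{key}
For all $\Gamma$-modules $X$ and $Y$, the functor $\Phi$ induces isomorphisms
\[
\underline{\Hom}_\Gamma(X,Y)\cong\Hom(\Phi X,\Phi Y),\qquad
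\Ext^1_\Gamma(X,Y)\cong\Hom(\Phi X,\Phi Y[1]).
\]
\end{prop}

\begin{proof}
Represent $Y$ by a finite projective resolution. Then $Y'$ is a bounded complex of \emph{injective} modules in degrees $\leq0$, so morphisms from the module $X$ to $Y'[m]$ are represented by chain maps. They vanish for $m\geq1$, and for $m=0$ they factor through the degree zero term of $Y'$, which lies in $\add E$. Consider the exact sequence
\[
\Hom(X,Y'[m])\to\Hom(X,Y[m])\to\Hom(X,\Phi Y[m])\to\Hom(X,Y'[m+1]).
\]
Lemma \ref{adj}(a) identifies the third term with $\Hom(\Phi X,\Phi Y[m])$, and the middle map with the one induced by $\Phi$. This map is bijective for $m=1$. For $m=0$ it is surjective, and each map in its kernel factors through $\add E$. Conversely, such maps lie in the kernel because $\Phi E=0$.
\end{proof}

Indecomposable modules have local endomorphism rings. It follows that $\Phi$ sends the indecomposable modules outside $\add E$ to indecomposable objects, and that two such modules with isomorphic images are isomorphic.

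Let $\mathcal P$ be the category of $\Gamma$-modules of projective dimension at most one, and let $\mathcal D_\Gamma=\add(\mod H\cup\{\tau_\Gamma^{-1}DH\})$. For an indecomposable projective $H$-module $P$, put $U_P=\tau_\Gamma^{-1}\nu P$.

\begin{thm}\label{domain}
{\rm(a)} The indecomposable modules in $\mathcal P$ are those in $\mathcal D_\Gamma$ together with the summands of $E$. The functor $\Phi$ induces an equivalence from $\mathcal D_\Gamma$, modulo the maps factoring through $\add E$, to $\mathcal D$. It fixes the $H$-modules and sends $U_P$ to $P[1]$.

{\rm(b)} If $X$ is an indecomposable $\Gamma$-module outside $\mathcal P$, then $\Hom_\Gamma(X,\mathcal P)=0$. Thus the indecomposable modules in $\mathcal P$ are closed under predecessors.
\end{thm}

\begin{proof}
(a) If $X\in\mathcal P$, then $\Phi X$ is a complex of projectives in degrees $-1$ and $0$, so it lies in $\mathcal D$. The $H$-modules lie in $\mathcal P$ and are fixed by $\Phi$. An indecomposable projective $H$-module $P$ embeds in some $E_0\in\add E$, and then $E_0/P\in\mathcal P$ and $\Phi(E_0/P)\cong P[1]$. So $E_0/P$ has an indecomposable summand $U$ with $\Phi U\cong P[1]$. In view of Proposition \ref{key}, it only remains to show that $\tau_\Gamma U\cong\nu P$.

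For a module $U$ of projective dimension at most one, the Auslander--Reiten formula reads $\Hom_\Gamma(Y,\tau_\Gamma U)\cong D\Ext^1_\Gamma(U,Y)$ \cite[IV.2]{ASS}. Hence
\[
\Hom_\Gamma(Y,\tau_\Gamma U)\cong D\Hom(P,\Phi Y)\cong\Hom(\Phi Y,\nu P)\cong\Hom_\Gamma(Y,\nu P),
\]
naturally in the $\Gamma$-module $Y$. Yoneda's lemma gives $\tau_\Gamma U\cong\nu P$.

(b) The object $\Phi X$ is indecomposable and is a complex in degrees $\leq0$. It is not in $\mathcal D$, since otherwise (a) would make $X$ isomorphic to a module in $\mathcal P$. So $\Phi X\cong N[t]$, where either $t\geq2$, or $t=1$ and $N$ is an indecomposable nonprojective $H$-module. In both cases $\Hom(\Phi X,\mathcal D)=0$. By Proposition \ref{key}, every map from $X$ to $\mathcal P$ factors through $\add E$. In particular $\Hom_\Gamma(X,\mod H)=0$, by Lemma \ref{E}(a). Then Lemma \ref{E}(d) gives $\Hom_\Gamma(X,E)=0$, and the claim follows.
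\end{proof}

So $\Phi$ identifies the objects of $\mathcal D_\Gamma$ with those of $\mathcal D$ exactly as in \cite{CPR}.

A \emph{partial tilting} module is a module in $\mathcal P$ without self-extensions. By Bongartz's results, each partial tilting module is a summand of a tilting module, and it is itself tilting precisely when it has as many nonisomorphic indecomposable summands as $\Gamma$ \cite[VI.2.4, VI.4.4]{ASS}. Hence the tilting modules are the partial tilting modules $W$ for which $\add W$ is maximal.

\begin{thm}\label{bij}
Let $T\in\mathcal D_\Gamma$ be basic. Then $\Phi T$ is cluster-tilting in $\C$ if and only if $T\oplus E$ is a tilting $\Gamma$-module. The assignment $\Phi T\mapsto T\oplus E$ is a bijection between the isomorphism classes of basic cluster-tilting objects in $\C$ and those of basic tilting $\Gamma$-modules.
\end{thm}

\begin{proof}
For $X\in\mathcal D_\Gamma$, Lemma \ref{orbit}(c) and Proposition \ref{key} give
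\[
\Ext^1_{\C}(\Phi X,\Phi X)\cong\Ext^1_\Gamma(X,X)\oplus D\Ext^1_\Gamma(X,X).
\]
As $E$ is projective and injective, $\Phi X$ is rigid if and only if $X\oplus E$ is partial tilting. By Theorem \ref{domain}(a), we obtain a bijection between the basic rigid objects of $\C$ and the basic partial tilting modules having $E$ as a summand. It preserves the relation of being a direct summand in both directions, so it matches the maximal elements. Finally, $E$ can be added to any partial tilting module, so it is a summand of every tilting module.
\end{proof}

\begin{cor}\label{tilted}
The algebra $\Gamma$ is tilted.
\end{cor}

\begin{proof}
The module $W=DH\oplus E$ is partial tilting, and it is tilting by counting summands. By the Brenner--Butler theorem \cite[VI.3]{ASS}, $W$ is also a tilting module over $A=\End_\Gamma(W)$, with endomorphism ring $\Gamma$. So it suffices to show that $A$ is hereditary, that is, that the right $A$-modules $\Hom_\Gamma(W,E)$ and $\Hom_\Gamma(W,DH)$ have projective radicals.

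The first radical is $\Hom_\Gamma(W,J)$, which is projective since $J\in\add DH$. Since $\Hom_\Gamma(E,DH)=0$, the second module is the factor algebra $\End_H(DH)\cong H^{op}$ of $A$. This algebra is hereditary, so its radical lies in $\add\Hom_\Gamma(W,DH)$.
\end{proof}

\section{The quivers of the cluster-tilted algebras}

We now use the tilting module $T\oplus E$ to compute the quiver of the cluster-tilted algebra. Fix a basic module $T=T_1\oplus\dots\oplus T_n$ in $\mathcal D_\Gamma$, with each $T_i$ indecomposable, such that $\Phi T$ is cluster-tilting. Put $W=T\oplus E$ and
\[
A=\End_\Gamma(W),\qquad B=\underline{\End}_\Gamma(T)\cong\End_{\Db(H)}(\Phi T),\qquad C=\End_{\C}(\Phi T).
\]
In each of these algebras $R$, let $e_i$ be the idempotent belonging to $T_i$. The quiver $Q_R$ has $\dim e_i(\rad R/\rad^2R)e_j$ arrows from $i$ to $j$. As in \cite{CPR}, these arrows correspond to irreducible maps from $T_j$ to $T_i$.

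\begin{lem}\label{acyclic}
The quiver $Q_A$ has no oriented cycles.
\end{lem}

\begin{proof}
We use the following result of Happel and Ringel \cite[Section 4]{HR}: there is no cycle of nonzero nonisomorphisms between indecomposable summands of an $H$-module without self-extensions. Suppose that there is such a cycle between summands of $W$.

Neither $E$ nor $U_P$ has a nonzero map to an $H$-module $N$, since $\Hom_\Gamma(U_P,N)\cong\Hom(P[1],N)=0$. By Lemma \ref{E}(d), a term of the cycle which is an $H$-module or a summand of $E$ is therefore preceded by an $H$-module. So either all terms are $H$-modules, or all have the form $U_P$. The first case contradicts the result quoted. In the second case we have $\Hom_\Gamma(U_P,E)=0$ by Lemma \ref{E}(d), so that $\Hom_\Gamma(U_P,U_{P'})\cong\Hom_H(P,P')$ by Proposition \ref{key}. We obtain a cycle between summands of $H$, which is again impossible.
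\end{proof}

A choice of irreducible maps in $\add W$ gives a presentation $A\cong kQ_A/I$. A \emph{relation from $T_i$ to $T_j$ in $\add W$} is an element of $e_jIe_i$. In other words, it is a linear combination of chains $T_i\to\dots\to T_j$ of the chosen maps whose value in $\mod\Gamma$ is zero. The chains may pass through summands of $E$. A \emph{minimal set of relations} is a set of relations between indecomposable summands of $W$ which generates $I$, while no proper subset does.

Let $r(i,j)$ be the number of relations from $T_i$ to $T_j$ in a minimal set, and let $S_i$ be the top of the right $A$-module $e_iA$. For an algebra whose quiver has no oriented cycles, Bongartz \cite[1.2]{B} showed that this number does not depend on the minimal set, and that
\begin{equation}\label{rel}
r(i,j)=\dim\Ext^2_A(S_j,S_i).
\end{equation}

The space $M=\Hom(\Phi T,F\Phi T)$ is a $B$-bimodule, with $b\cdot x\cdot b'=F(b)\circ x\circ b'$. It becomes an $A$-bimodule through the surjection $A\to B$ induced by $\Phi$. Put $\rr=\rad A$ and $\overline M=M/(\rr M+M\rr)$.

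\begin{prop}\label{top}
For $1\leq i,j\leq n$ we have $e_i\overline Me_j\cong\Ext^2_A(S_j,S_i)$.
\end{prop}

\begin{proof}
Since $W$ is a tilting module, $\mathbf R\!\Hom_\Gamma(W,-)$ is a triangle equivalence from $\Db(\Gamma)$ to the bounded derived category of right $A$-modules \cite[III.2]{H}. We identify the two categories. Then $W$ is the module $A_A$, and the cohomology of an object $X$, as a complex of $A$-modules, is $h^m(X)=\Hom(W,X[m])$. The module $E$ is a projective $A$-module having no summand $e_iA$ with $1\leq i\leq n$. So $\Hom(E,S_i[m])=0$ for all $m$, and Lemma \ref{adj}(b) gives $S_i\cong\Phi S_i\in\Db(H)$. The same holds for $S_j$.

Consider the triangle functor $G=F\Phi\colon\Db(\Gamma)\to\Db(H)\subset\Db(\Gamma)$. By Lemma \ref{adj}(a),
\[
h^m(GW)=\Hom(W,F\Phi T[m])\cong\Hom(\Phi T,F\Phi T[m]).
\]
This is the bimodule $M$ for $m=0$, and it vanishes for $m>0$ by Lemma \ref{orbit}(a). The algebra $A$ has finite global dimension by Lemma \ref{acyclic}. By induction on the projective dimension, $h^m(GX)=0$ for all $m>0$ and all right $A$-modules $X$. Hence $h^0G$ is right exact on right $A$-modules, and so it is isomorphic to $-\otimes_AM$.

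Thus $GS_i\cong FS_i$ has no cohomology in positive degrees, and $h^0(FS_i)\cong S_i\otimes_AM=e_iM/e_i\rr M$. Therefore
\[
D(e_i\overline Me_j)\cong\Hom_A(e_iM/e_i\rr M,S_j)\cong\Hom(FS_i,S_j)\cong D\Hom(S_j,S_i[2]).
\]
The last step is Serre duality in $\Db(H)$, together with $\nu F\cong[2]$. Since $\Hom(S_j,S_i[2])=\Ext^2_A(S_j,S_i)$, the proof is complete.
\end{proof}

\begin{thm}\label{quiver}
Let $C$ be the endomorphism algebra of a basic cluster-tilting object of $\C$, represented by $T=T_1\oplus\dots\oplus T_n$ in $\mathcal D_\Gamma$, and let $B=\underline{\End}_\Gamma(T)$. For all $i$ and $j$,
\[
\#\{\text{arrows } i\to j\text{ in }Q_C\}=\#\{\text{arrows } i\to j\text{ in }Q_B\}+r(i,j),
\]
where $r(i,j)$ is the number of relations from $T_i$ to $T_j$ in a minimal set of relations for $\add(T\oplus E)$. At most one of the two terms on the right is nonzero.
\end{thm}

\begin{proof}
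By Lemma \ref{orbit}, $C=B\oplus M$, where $B$ is a subalgebra and $M$ is an ideal with $M^2\subset\Hom(\Phi T,F^2\Phi T)=0$. So $\rad C=\rad B\oplus M$. Since $\rr$ maps onto $\rad B$, we get
\[
\rad C/\rad^2C=(\rad B/\rad^2B)\oplus\overline M.
\]
Multiply by $e_i$ on the left and by $e_j$ on the right, and apply Proposition \ref{top} and \eqref{rel}. This gives the formula.

An arrow $i\to j$ in $Q_B$ gives a path of positive length from $i$ to $j$ in $Q_A$. A relation from $T_i$ to $T_j$ gives one from $j$ to $i$. By Lemma \ref{acyclic}, they cannot both exist.
\end{proof}

We close with an example in which all arrows of $Q_C$ come from relations passing through $E$.

\begin{exmp}
Let $H$ be the path algebra of the quiver with two vertices and $m\geq1$ arrows from $1$ to $2$. Then $\Delta=P_2$, the module $E$ is indecomposable, and $U_{P_1}\cong E^m/P_1$. Take $T_1=U_{P_1}$ and $T_2=P_2$, so that $\Phi T=P_1[1]\oplus P_2$ is cluster-tilting. We have
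\[
\dim\Hom_\Gamma(T_2,E)=1,\qquad\dim\Hom_\Gamma(E,T_1)=m,
\]
and there are no other nonzero maps between distinct summands of $W$. So $Q_B$ has no arrows, and the $m$ chains $T_2\to E\to T_1$ form a minimal set of relations. By Theorem \ref{quiver}, $Q_C$ consists of $m$ arrows from $2$ to $1$.
\end{exmp}

\end{document}
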